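\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\PDE}{P$\Delta$E}
\newcommand{\PIII}{{\rm P}$_{\rm III}$}
\newcommand{\PVI}{{\rm P}$_{\rm VI}$}
\newcommand{\Gar}[1]{{\rm Garnier}$_{#1}$}

\begin{document}

\title[]{Existence and non-existence of special solutions to five autonomous partial difference equations via Painlev\'e equations and Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakazono recently solved five autonomous partial difference equations in terms of the third and sixth Painlev\'e equations and the Garnier system in two variables, leaving six of the fifteen combinations open.
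We prove that two of the six are impossible.
No rational function of the third Painlev\'e variables, of any degree, generates a solution of the lattice sine-Gordon or the $Q1_{\de=1}$ equation under two independent commuting B\"acklund transformations.
We realize the other four by a single construction, which solves all five equations via the Garnier system in any number of variables.
For the discrete KdV equation it requires one local exponent to be fixed.
\end{abstract}

\maketitle

\section{Introduction}
Integrable partial difference equations ({\PDE}s) often have special solutions governed by equations of Painlev\'e type.
This can happen even for an autonomous {\PDE}, although the ordinary difference equations obeyed by the solution are non-autonomous.
Nakazono \cite{N} exhibited the phenomenon for the five equations below, in which $(l,m)\in\bbZ^2$ and $\al,\be$ are non-zero parameters.
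\begin{itemize}
\item The discrete KdV (dKdV) equation \cite{Hirota}:
\begin{equation}\label{dKdV}
 u_{l+1,m+1}-u_{l,m}=\frac{1}{u_{l,m+1}}-\frac{1}{u_{l+1,m}}.
\end{equation}
\item The $Q1_{\de=1}$ equation \cite{ABS}, with $\al\neq\be$:
\begin{multline}\label{Q1}
 \al(u_{l,m}-u_{l,m+1})(u_{l+1,m}-u_{l+1,m+1})\\
 -\be(u_{l,m}-u_{l+1,m})(u_{l,m+1}-u_{l+1,m+1})=\al\be(\be-\al).
\end{multline}
\item The Hietarinta--Viallet (HV) equation \cite{HV}:
\begin{equation}\label{HV}
 (u_{l,m}-u_{l,m+1})(u_{l+1,m}-u_{l+1,m+1})=u_{l,m+1}-u_{l+1,m}.
\end{equation}
\item The lattice sine-Gordon (lsG) equation \cite{VF}:
\begin{equation}\label{lsG}
 \frac{u_{l+1,m+1}}{u_{l,m}}
 =\frac{\al-\be u_{l+1,m}}{\be-\al u_{l+1,m}}\cdot\frac{\be-\al u_{l,m+1}}{\al-\be u_{l,m+1}}.
\end{equation}
\item The discrete Volterra (dVolterra) equation \cite{NC}:
\begin{equation}\label{dV}
 \frac{u_{l+1,m+1}}{u_{l,m}}=\frac{1+u_{l+1,m}}{1+u_{l,m+1}}.
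\end{equation}
\end{itemize}
He used the third and sixth Painlev\'e equations (\PIII, \PVI) and the Garnier system in two variables, and found solutions for nine of the fifteen possible pairs.
The solutions were found one at a time.
Both the remaining six pairs and the question of a general construction are left open in \cite{N}.

We treat all six pairs.
First, we prove that the lsG and $Q1_{\de=1}$ equations have no solution via \PIII, for any values of its parameters (Theorem \ref{thm:P3}).
Second, we solve all five equations via the Garnier system in $n$ variables, for every $n\geq1$ (Theorem \ref{thm:Garnier}).
The parameters of the Garnier system are free, except that one is fixed for the dKdV equation.
Third, we show that these solutions depend on all $2n$ initial values, so that each $n$ gives a different family (Theorem \ref{thm:faithful}).

We shall use two of the equations in other forms.
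Here $S$ and $T$ denote the shifts $l\to l+1$ and $m\to m+1$.

\begin{remark}
If $\al^2\neq\be^2$, then $W=\al u/\be$ and $\ga=\al^2/\be^2$ turn Equation \eqref{lsG} into
\begin{equation}\label{lsG2}
 \frac{STW}{W}=\frac{h(SW)}{h(TW)},\qquad h(W)=\frac{W-\ga}{W-1},\qquad \ga\neq0,1.
\end{equation}
If $\al^2=\be^2$, Equation \eqref{lsG} reads $STu=u$.
\end{remark}

\begin{remark}\label{rem:Q1}
Put $\xi^\pm=Su-u\pm\al$ and $\eta^\pm=Tu-u\pm\be$.
Then $S\eta^\pm-T\xi^\pm=\eta^\pm-\xi^\pm$ identically, and Equation \eqref{Q1} is equivalent to either of the two relations
\begin{equation}\label{Q12}
 \al\,\eta^\pm\,S\eta^\mp=\be\,\xi^\pm\,T\xi^\mp.
\end{equation}
\end{remark}

\subsection{Background}
\subsubsection*{\bf Autonomous {\PDE}s and monodromy preserving deformations}
Nijhoff {\it et al.} \cite{NRGO} obtained \PVI\ as a similarity reduction of the lattice KdV family.
Nijhoff and Walker \cite{NW} extended the reduction of the lattice modified KdV equation to $2\times2$ Schlesinger systems with any number of poles.
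We take from these works the idea that the lattice parameters are positions of poles, while the lattice shifts are Schlesinger transformations \cite{JM}.
Our lsG solution, Theorem \ref{thm:Garnier} (iv), is essentially contained in \cite{NW} and is included for completeness.

Related solutions were given by Tsoubelis and Xenitidis \cite{TX} using Painlev\'e transcendents, and by Joshi {\it et al.} \cite{JKMN} using the $\tau$ function of the Garnier system in two variables.
For transformations between lattice equations of the kind used in our proofs, see \cite{NC,Atkinson}.

\subsubsection*{\bf Formal solutions of \PIII}
The non-existence proof expands a hypothetical solution for large values of the parameters of \PIII.
The formal solutions that we use are analogues of the $0$-parameter solutions of exact WKB analysis \cite{KT}.
Iwaki \cite{Iwaki} studied the action of the B\"acklund transformations of \PIII\ on those solutions and on their linearizations.
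Our expansions keep $t$ fixed, so that the parameters $\al(t),\be(t)$ of the {\PDE} cannot degenerate.
We also use the irreducibility results of Umemura and Watanabe \cite{UW} and Murata \cite{Murata}.

\subsection{Notation and Terminology}
\begin{itemize}
\item
\Gar{n} is the Garnier system in $n$ variables, and \Gar{1} is \PVI.
\item
A {\it solution via} a Painlev\'e or Garnier system is a solution of the form
\[
 u_{l,m}=S^lT^m(f),
\]
valid for generic values of the dependent variables, with the following data.
\begin{itemize}
\item $S$ and $T$ are commuting B\"acklund transformations that generate a group isomorphic to $\bbZ^2$.
They fix the independent variables and all algebraic functions of them.
\item $f$ is a rational function of the dependent variables and the parameters, and it does depend on the former.
Its coefficients, as well as $\al$ and $\be$, may be algebraic functions of the independent variables.
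\end{itemize}
The parameters of the system may be free or specialized.
The solutions in the main theorems of \cite{N} are all of this form.
\item
We write $x_{ij}=x_i-x_j$ and $t_{ij}=t_i-t_j$.
\end{itemize}

\subsection{Outline of the paper}
The three theorems are stated and proved in \S\ref{sec:main}.
They rest on two lemmas about B\"acklund transformations, which are derived in \S\ref{sec:derivation}.
Remaining questions are listed in \S\ref{sec:conclusion}.

\section{Main results}\label{sec:main}
Table \ref{table} combines our results with the earlier ones.

\begin{table}[htp]
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
&\PIII&\PVI&\Gar{2}&\Gar{n}, $n\geq3$\\
\hline\hline
dKdV \eqref{dKdV}&\cite{N}&$\bullet^\ast$&$\bullet^\ast$&$\bullet^\ast$\\
\hline
$Q1_{\de=1}$ \eqref{Q1}&none&\cite{N}&$\bullet$&$\bullet$\\
\hline
HV \eqref{HV}&\cite{N}&\cite{N}&$\bullet$&$\bullet$\\
\hline
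lsG \eqref{lsG}&none&\cite{N}&\cite{N}&cf.\ \cite{NW}\\
\hline
dVolterra \eqref{dV}&\cite{N}&\cite{N}&\cite{N}&$\bullet$\\
\hline
\end{tabular}
\end{center}
\caption{A citation marks a known solution, and $\bullet$ a solution given by Theorem \ref{thm:Garnier}. An asterisk means that one exponent is fixed. The entries ``none'' are Theorem \ref{thm:P3}.}
\label{table}
\end{table}

\subsection{The third Painlev\'e equation}
Put $\vt=t\,d/dt$, $A=a_1+a_2$ and $B=a_2-a_1$.
In the normalization of \cite{N}, \PIII\ is
\begin{equation}\label{P3}
 \vt q=(2p-1)q^2+Aq+t,\qquad \vt p=-2p(p-1)q-Ap+a_2.
\end{equation}
It has commuting B\"acklund transformations $T_1$ and $T_2$.
The transformation $T_i$ raises $a_i$ by one, fixes $t$ and the other parameter, and acts on $p,q$ by
\begin{equation}\label{P3T}
\begin{aligned}
 T_1q&=\frac{t(p-1)}{a_1+(p-1)q},& T_1p&=-\frac{tp}{(T_1q)^2}-\frac{a_2}{T_1q},\\
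 T_2q&=-\frac{tp}{pq+a_2},& T_2p&=\frac{t(p-1)}{(T_2q)^2}-\frac{a_1}{T_2q}+1.
\end{aligned}
\end{equation}
For $k=(k_1,k_2)\in\bbZ^2$ we write $T_k={T_1}^{k_1}{T_2}^{k_2}$.

By a B\"acklund transformation of \PIII\ we mean, as in \cite{N}, an element of the extended affine Weyl group $\widetilde W(2A_1^{(1)})$.
This group is the semidirect product of the lattice $\{T_k\}$ and the group of signed permutations of $a_1,a_2$ \cite{N,Okamoto}.
A subgroup isomorphic to $\bbZ^2$ contains and centralizes a sublattice of rank two, so its elements have trivial linear parts.
Hence every solution via \PIII\ has
\[
 S=T_v,\qquad T=T_{v'},\qquad v,v'\in\bbZ^2\ \text{linearly independent}.
\]

Let $C$ be the algebraic closure of $\bbC(t)$, and put
\[
 K_0=C(a_1,a_2),\qquad K=K_0(p,q),\qquad F=C(\rho)((s^{-1})).
\]
We regard $K_0$ as a subfield of $F$ by $A=\rho s^2$ and $B=s^2/\rho$.
For $f\in F^\ast$, let $\deg f$ be its degree in $s$ and $[f]$ its leading term.
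The symbol $O(s^d)$ denotes an element of degree at most $d$.

The derivation $\partial_k=k_1\partial/\partial a_1+k_2\partial/\partial a_2$ maps $C(\rho)s^d$ to $C(\rho)s^{d-2}$, and
\begin{equation}\label{drho}
 \partial_k\rho=\rho\,s^{-4}\ell_k,\qquad \ell_k=k_1a_2-k_2a_1.
\end{equation}
Thus $E_k=\exp\partial_k$ is an automorphism of $F$.
It agrees with $T_k$ on $K_0$, commutes with the coefficientwise action of $\vt$, and satisfies
\begin{equation}\label{Taylor}
 \frac{E_kf}{f}=1+\frac{\partial_k[f]}{[f]}+O(s^{-3})=1+O(s^{-2}).
\end{equation}
The following lemma is proved in \S\ref{sub:P3}.

\begin{lemma}\label{lem:P3}
There are two $K_0$-embeddings $K\subset F$, called {\rm I} and {\rm II}, with the following properties.
\begin{itemize}
\item[\rm(i)] $T_k$ is the restriction of $E_k$ to $K$.
\item[\rm(ii)] There are $K_0$-linear derivations $\de_\pm:K\to F$ and elements $\mu_k^\pm\in F^\ast$ such that
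\[
 \ker\de_+\cap\ker\de_-=K_0,\qquad \de_\pm T_k=\mu_k^\pm E_k\de_\pm.
\]
\item[\rm(iii)] For embedding {\rm I},
\[
 [\mu_k^\pm]={M_k}^{\pm1},\qquad M_k=\frac{(A^3/t)^{k_1+k_2}}{(-a_1)^{k_1}{a_2}^{k_2}}.
\]
\item[\rm(iv)] For embedding {\rm II},
\[
 \mu_k^\pm=(-1)^{k_1+k_2}\Big(1\pm2^{3/2}t^{1/4}\lambda_k\,s^{-3}+O(s^{-2})\Big),\qquad \lambda_k=k_2a_2-k_1a_1.
\]
Here the term containing $\lambda_k$ has degree $-1$ if $k\neq0$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:P3}
Neither the lsG equation \eqref{lsG} nor the $Q1_{\de=1}$ equation \eqref{Q1} has a solution via \PIII, whatever the values of $a_1,a_2$ and of $\al,\be\in C^\ast$.
\end{theorem}

\begin{proof}
Suppose that $u_{l,m}=S^lT^m(f)$ is such a solution.
If the equation holds for special values of $(a_1,a_2)$, then it holds on the Zariski dense set $(a_1,a_2)+\bbZ v+\bbZ v'$.
We may therefore treat $a_1,a_2$ as indeterminates.
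Then $f\in K\setminus K_0$, and the equation is an identity in $K$.

The functions $M_{(1,0)}$ and $M_{(0,1)}$ are algebraically independent over $C$, so the $M_k$ are linearly independent.
Apply a derivation $\de_\pm$ of embedding I that does not annihilate $f$, and compare terms of top degree.
This shows that
\begin{equation}\label{indep}
 \text{no non-trivial $C$-linear combination of the $T_kf$ belongs to $K_0$.}
\end{equation}
In particular $STf\neq f$, which excludes \eqref{lsG} with $\al^2=\be^2$.
In Steps 1--3 we assume that $W\in K\setminus K_0$ solves \eqref{lsG2} with $\ga\in C\setminus\{0,1\}$, and we derive a contradiction.
Step 4 treats \eqref{Q1}.

\smallskip
{\it Step 1. The leading terms and the linearization.}
Fix either embedding.
Put $h=h(W)$ and
\[
 c=c(W)=\frac{Wh'(W)}{h(W)}=\frac{(\ga-1)W}{(W-1)(W-\ga)}.
\]
By \eqref{Taylor}, the terms of degree $-2$ in \eqref{lsG2} give
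\begin{equation}\label{Hopf}
 \frac{\partial_{v+v'}[W]}{[W]}=\frac{\partial_{v-v'}[h]}{[h]}.
\end{equation}
We claim that one of the following holds:
\begin{itemize}
\item[(a)] $\partial_{v+v'}[c]=0$ or $\partial_{v-v'}[c]=0$;
\item[(b)] $[W]\in C(\rho)\setminus C$ and $[c]=c([W])=\ell_{v+v'}/\ell_{v-v'}$.
\end{itemize}
If $\deg W\neq0$, then $[h]$ is constant and $[c]$ is a constant multiple of $[W]^{\pm1}$.
If $[W]$ is $1$ or $\ga$, then $[c]$ is a constant multiple of $[h]^{\pm1}$.
In both cases \eqref{Hopf} gives (a).
If $[W]$ is any other constant, then $[c]$ is constant and (a) holds again.
In the remaining case, $[W]\in C(\rho)\setminus C$ and \eqref{Hopf} reads $\partial_{v+v'}[W]=c([W])\,\partial_{v-v'}[W]$.
By \eqref{drho} this is (b).

Choose $\de\in\{\de_+,\de_-\}$ with $\psi=\de W/W\neq0$, and let $\mu_k$ be the corresponding $\mu_k^\pm$.
The logarithmic derivative of \eqref{lsG2} is
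\[
 \mu_{v+v'}E_{v+v'}\psi-\psi=\mu_vE_v(c\psi)-\mu_{v'}E_{v'}(c\psi).
\]
Dividing by $\psi$ and using \eqref{Taylor}, we obtain
\begin{equation}\label{lin}
 \mu_{v+v'}\big(1+O(s^{-2})\big)-1=c\Big(\mu_v\big(1+O(s^{-2})\big)-\mu_{v'}\big(1+O(s^{-2})\big)\Big).
\end{equation}

\smallskip
{\it Step 2. Embedding {\rm I} determines $v$ and $v'$.}
Since $v\neq\pm v'$, we have $M_vM_{v'}\neq1$ and $M_v\neq M_{v'}$.
For either choice of $\de$, Equation \eqref{lin} therefore gives
\[
 [c]=G,\qquad G=\frac{[M_vM_{v'}-1]}{[M_v-M_{v'}]}.
\]
This is a homogeneous rational function of $a_1,a_2$.
By Step 1,
\begin{equation}\label{alt}
 G\ \text{is a constant times a power of a linear form},\quad\text{or}\quad G=\ell_{v+v'}/\ell_{v-v'}.
\end{equation}
Changing the sign of $v$ or of $v'$ inverts both $G$ and $\ell_{v+v'}/\ell_{v-v'}$.
Exchanging $v$ and $v'$ changes the sign of both.
In analysing \eqref{alt} we may thus assume that $d=v_1+v_2$ and $d'=v_1'+v_2'$ satisfy $d\geq d'\geq0$.
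Linear independence gives $d>0$.
\begin{itemize}
\item
Let $d>d'>0$.
Then $G=M_{v'}$.
It has non-zero degree, and its factorization contains $A$ and at least one of $a_1,a_2$.
This contradicts \eqref{alt}.
\item
Let $d>d'=0$, so that $v'=(j,-j)$ with $j\neq0$.
Then $G=M_{v'}=(-a_2/a_1)^j$, and the second alternative in \eqref{alt} must hold.
Hence $j=\pm1$, and $v+v'$ and $v-v'$ lie on different coordinate axes.
This forces $v=(1,1)$.
\item
Let $d=d'>0$.
Then
\[
 G=\frac{A^{3d}}{t^d\big((-a_1)^{v_1'}{a_2}^{v_2'}-(-a_1)^{v_1}{a_2}^{v_2}\big)}.
\]
The denominator is a Laurent monomial times $(-a_1/a_2)^j-1$ with $j\neq0$, so it has a simple zero along $A=0$.
Thus $G$ vanishes there to order $3d-1$.
It is homogeneous of degree $2d$ in $a_1,a_2$, so by \eqref{alt} it is a constant times $A^{2d}$.
Hence $d=1$ and the denominator is proportional to $a_1+a_2$, that is, $\{v,v'\}=\{(1,0),(0,1)\}$.
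\end{itemize}
We conclude that, up to signs and order, the original pair $v,v'$ is
\begin{equation}\label{pairs}
 (1,1),\ (1,-1)\qquad\text{or}\qquad(1,0),\ (0,1).
\end{equation}

\smallskip
{\it Step 3. Embedding {\rm II} excludes both pairs.}
For both pairs, $(-1)^{v_1+v_2}=(-1)^{v_1'+v_2'}$.
By Lemma \ref{lem:P3} (iv), the left-hand side of \eqref{lin} and the factor multiplying $c$ both have degree $-1$, and
\begin{equation}\label{cII}
 [c]=\pm\lambda_{v+v'}/\lambda_{v-v'}.
\end{equation}
This is a non-constant element of $C(\rho)$, so (a) fails by \eqref{drho}.
Hence (b) holds.

For the first pair in \eqref{pairs}, the vectors $v\pm v'$ are $(2,0)$ and $(0,2)$ up to signs and order.
Then one of \eqref{cII} and (b) gives $[c]=\pm a_1/a_2$, and the other gives $[c]=\pm a_2/a_1$.
This is impossible.

For the second pair, (b) gives
\begin{equation}\label{obstruction}
 c([W])=\pm(A/B)^{\pm1}=\pm\rho^{\pm2}.
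\end{equation}
The left-hand side vanishes where $[W]=0$ and where $[W]=\infty$, hence at two or more distinct points of the projective $\rho$-line.
The right-hand side vanishes at only one point.
So \eqref{lsG2} has no solution in $K\setminus K_0$.

\smallskip
{\it Step 4. The $Q1_{\de=1}$ equation.}
Let $f\in K\setminus K_0$ solve \eqref{Q1}, and use Remark \ref{rem:Q1} with $u=f$.
By \eqref{indep}, the elements $\xi^\pm$, $\eta^\pm$, $\eta^\pm-\xi^\pm$ and
\[
 D=\be\xi^+-\al\eta^+=\be\xi^--\al\eta^-
\]
do not belong to $K_0$.
In particular they are non-zero.
Put $\ga=\be/\al$ and $W^\pm=\ga\,\xi^\pm/\eta^\pm$.
Then
\begin{equation}\label{D}
 \eta^+(W^+-1)=\eta^-(W^--1)=D/\al\neq0.
\end{equation}
Equation \eqref{Q12} says that $S\eta^\mp=W^\pm\,T\xi^\mp$.
Combining this with $S\eta^\pm-T\xi^\pm=\eta^\pm-\xi^\pm$ and \eqref{D}, we find
\[
 T\xi^\pm=-\ga^{-1}\eta^\mp h(W^\pm),\qquad S\eta^\pm=-\xi^\mp h(W^\pm).
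\]
Therefore
\[
 STW^\pm=\ga\,\frac{S(T\xi^\pm)}{T(S\eta^\pm)}
 =\frac{S\eta^\mp}{T\xi^\mp}\cdot\frac{h(SW^\pm)}{h(TW^\pm)}
 =W^\pm\frac{h(SW^\pm)}{h(TW^\pm)}.
\]
Both $W^+$ and $W^-$ solve \eqref{lsG2}, so they belong to $K_0$ by Steps 1--3.
Since $\eta^-=\eta^+-2\be$, Equation \eqref{D} gives
\[
 \eta^+(W^--W^+)=2\be(W^--1)\neq0.
\]
Hence $\eta^+\in K_0$, a contradiction.
\end{proof}

\subsection{The sixth Painlev\'e equation and the Garnier systems}
Let $n\geq1$ and $N=n+2$.
Let $t_1,\dots,t_N$ be distinct points, two of which may be normalized to $0$ and $1$.
For parameters $\theta_1,\dots,\theta_N,\theta_\infty$, let $\mathcal M$ be the variety of points $(x_i,y_i)_{i=1}^N\in\bbC^{2N}$ with
\[
 \sum_iy_i=0,\qquad 1+\sum_i(\theta_i+2x_iy_i)=\theta_\infty.
\]
To a point of $\mathcal M$ we attach the Riccati equation
\begin{equation}\label{Ric}
 \frac{dY}{dz}=\sum_{i=1}^N\frac{R_i(Y)}{z-t_i},\qquad R_i(Y)=y_i(Y-x_i)^2-\theta_i(Y-x_i).
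\end{equation}
An affine change $Y\mapsto\sigma Y+\nu$ acts on $\mathcal M$ by $(x_i,y_i)\mapsto(\sigma x_i+\nu,y_i/\sigma)$.
We call a rational function on $\mathcal M$ an {\it invariant} if this action leaves it unchanged.
The invariants are exactly the rational functions of the dependent variables of \Gar{n}; this is recalled in \S\ref{sub:Garnier}.

Equation \eqref{Ric} is the projective form of a $2\times2$ Fuchsian system with traceless residues.
The Schlesinger Hamiltonians of that system are the invariants
\begin{equation}\label{H}
 H_j=\sum_{i\neq j}\frac{(\theta_i+y_ix_{ij})(\theta_j+y_jx_{ji})-\theta_i\theta_j/2}{t_{ji}}.
\end{equation}

We adjoin an auxiliary variable $w$ and define transformations $T_a$, $a=1,\dots,N$.
They fix all $t_i$, and they act as follows, where $i\neq a$:
\begin{equation}\label{GT}
\begin{aligned}
 &T_a\theta_a=\theta_a+1,\qquad T_a\theta_i=\theta_i,\qquad T_a\theta_\infty=1-\theta_\infty,\qquad T_aw=x_a,\\
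 &T_ax_i=w+\frac{t_{ia}}{x_{ia}},\qquad T_ay_i=-\frac{x_{ia}(\theta_i+y_ix_{ia})}{t_{ia}},\\
 &T_ax_a=w-\frac{\theta_a+1}{T_ay_a},\qquad T_ay_a=-\sum_{i\neq a}T_ay_i.
\end{aligned}
\end{equation}
Note that they preserve the condition $\theta_\infty\in\{0,1\}$.
Finally, put
\[
 g=\frac{\theta_\infty}{\sum_ix_{i1}(\theta_i+y_ix_{i1})}+(\theta_\infty-1)\sum_it_iy_i.
\]
The following lemma is proved in \S\ref{sub:Garnier}.

\begin{lemma}\label{lem:Garnier}
The transformations \eqref{GT} have the following properties.
\begin{itemize}
\item[\rm(i)]
The substitution
\begin{equation}\label{TY}
 T_aY=w+\frac{z-t_a}{Y-x_a}
\end{equation}
carries \eqref{Ric} to the equation attached to the transformed point.
The $T_a$ are birational, commute with each other, and act on invariants as B\"acklund transformations of \Gar{n}.
\item[\rm(ii)]
For $j\neq a$,
\[
 T_aH_j-H_j=\frac{\theta_j+2y_jx_{ja}}{2t_{ja}},\qquad
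 T_a\Big(\frac{H_a}{\theta_a}\Big)-\frac{H_a}{\theta_a}=-\frac{y_a}{\theta_a}\,T_a\Big(\frac{y_a}{\theta_a}\Big).
\]
\item[\rm(iii)]
If $\theta_\infty\in\{0,1\}$, then $T_ag=1/g$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:Garnier}
Let $n\geq1$, $\theta_1\notin\bbZ$ and $\theta_3\neq0$.
For each invariant $f$ below, $u_{l,m}={T_1}^l{T_2}^m(f)$ is a solution via \Gar{n} of the indicated equation.
\begin{itemize}
\item[\rm(i)] The dKdV equation \eqref{dKdV}, provided that $\theta_\infty\in\{0,1\}$:
\[ f=\frac{g\,x_{21}}{{t_{21}}^{1/2}}. \]
\item[\rm(ii)] The $Q1_{\de=1}$ equation \eqref{Q1}:
\[ f=\frac{2H_3}{\theta_3}\quad\text{with}\quad\al=\frac1{t_{31}},\quad\be=\frac1{t_{32}}. \]
\item[\rm(iii)] The HV equation \eqref{HV}:
\[ f=\frac{t_{21}H_1}{\theta_1}+\frac{\theta_2}{2}. \]
\item[\rm(iv)] The lsG equation \eqref{lsG}:
\[ f=\frac{\be\,x_{31}}{\al\,x_{32}}\quad\text{with}\quad\al={t_{31}}^{1/2},\quad\be={t_{32}}^{1/2}. \]
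\item[\rm(v)] The dVolterra equation \eqref{dV}:
\[ f=\frac{y_1x_{21}}{\theta_1}-1. \]
\end{itemize}
\end{theorem}

\begin{proof}
Write $S=T_1$ and $T=T_2$.

(i) By \eqref{GT}, $x_{21}=(T-S)w$ and $(ST-1)w=t_{21}/x_{21}$.
Applying $T-S$ to the second identity gives
\begin{equation}\label{U}
 STx_{21}-x_{21}=\frac{t_{21}}{Tx_{21}}-\frac{t_{21}}{Sx_{21}}.
\end{equation}
Multiply by $g/{t_{21}}^{1/2}$, and use $Sg=Tg=1/g$ and $STg=g$.
The result is \eqref{dKdV}.

(iv) Put $W=x_{31}/x_{32}$ and $\ga=t_{31}/t_{32}$.
From \eqref{GT},
\begin{equation}\label{key}
 x_{31}\,Sx_{32}=x_{32}\,Tx_{31}=\frac{t_{32}x_{31}-t_{31}x_{32}}{x_{21}}=t_{32}\,h(W).
\end{equation}
Hence
\[
 STW=\frac{S(Tx_{31})}{T(Sx_{32})}=\frac{h(SW)}{h(TW)}\cdot\frac{Tx_{31}}{Sx_{32}}=W\,\frac{h(SW)}{h(TW)},
\]
which is \eqref{lsG2}.

(ii) Put $Z=2y_3/\theta_3$.
Lemma \ref{lem:Garnier} (ii) gives $\xi^-=\al Zx_{31}$ and $\eta^-=\be Zx_{32}$.
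Then \eqref{GT} gives $SZ=-x_{31}\xi^+$ and $TZ=-x_{32}\eta^+$.
Therefore
\[
 \al\,\eta^+S\eta^-=-\al\be\,\xi^+\eta^+\,x_{31}\,Sx_{32},\qquad
 \be\,\xi^+T\xi^-=-\al\be\,\xi^+\eta^+\,x_{32}\,Tx_{31}.
\]
These are equal by \eqref{key}, which proves \eqref{Q12}.

(iii) and (v). Put $b=y_1/\theta_1$ and $V=bx_{21}-1$.
By \eqref{GT}, $Sx_{21}=t_{21}/x_{21}+1/Sb$, and so
\begin{equation}\label{V}
 SV=\frac{t_{21}\,Sb}{x_{21}},\qquad (1+V)\,SV=t_{21}\,b\,Sb.
\end{equation}
For the function $f$ in (iii), Lemma \ref{lem:Garnier} (ii) now gives
\begin{equation}\label{fV}
 Tf-f=1+V,\qquad Sf-f=-(1+V)\,SV.
\end{equation}
Both sides of \eqref{HV} are thus equal to $(1+V)(1+SV)$.
Computing $(S-1)(T-1)f$ from each of the two identities \eqref{fV}, we obtain $(1+TV)\,STV=V(1+SV)$.
This is \eqref{dV}.
\end{proof}

The next theorem shows that no information is lost in passing from \Gar{n} to the lattice solution.

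\begin{theorem}\label{thm:faithful}
Suppose that $\theta_1,\dots,\theta_N\notin\bbQ$ and that $\theta_\infty\pm\theta_1\pm\dots\pm\theta_N\notin\bbZ$ for all choices of signs.
Evaluate one of the solutions of Theorem \ref{thm:Garnier} at a point of $\mathcal M$ outside a countable union of proper subvarieties.
Then this solution, together with $t_1$ and $t_2$, determines Equation \eqref{Ric} up to an affine change of $Y$.
In particular it determines $n$, and for fixed $t_i$ and fixed parameters it depends on $2n$ essential constants.
\end{theorem}

\begin{proof}
We exclude the points at which some shift of a denominator in our formulae vanishes.
Each of the five solutions determines the dVolterra solution $V_{l,m}=S^lT^mV$.
For the HV solution this is \eqref{fV}.
For the dKdV solution $f$ and the lsG solution $W$, Equations \eqref{V} and \eqref{key} give
\[
 1+\frac1{SV}=\frac{x_{21}\,Sx_{21}}{t_{21}}=f\,Sf,\qquad
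 \frac{x_{21}\,Sx_{21}}{t_{21}}=\frac{(W-\ga)(SW-1)}{(\ga-1)W}.
\]
The $Q1_{\de=1}$ solution determines $W=\be\xi^-/(\al\eta^-)$.

Since $\theta_1\notin\bbZ$, Equation \eqref{Ric} has a unique power series solution at $z=t_1$ with constant term $x_1$.
It begins with
\[
 Y=x_1-(Sb)(z-t_1)+\cdots.
\]
Its image under \eqref{TY} with $a=1$ is a power series with constant term $w-1/Sb=Sx_1$.
So the image is the corresponding solution of the transformed equation.
For $\Phi=b(x_1-Y)$, Equation \eqref{TY} becomes $\Phi\,(1+S\Phi)=b\,(Sb)(z-t_1)$.
By \eqref{V}, $\Phi$ is the formal continued fraction
\[
 \Phi=\cfrac{e_0\zeta}{1+\cfrac{e_1\zeta}{1+\cdots}},\qquad
 \zeta=\frac{z-t_1}{t_{21}},\qquad e_l=(1+V_{l,0})V_{l+1,0}.
\]
(This link between Riccati equations and continued fractions is classical; see \cite{Magnus}.)
Thus the lattice solution determines $\Phi$, which is an affine image of $Y$.

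A series that is transcendental over $\bbC(z)$ satisfies at most one Riccati equation with rational coefficients.
It therefore suffices to show that $Y$ is transcendental.
Suppose that it is algebraic.
Solutions of \eqref{Ric} can branch only at the $t_i$ and at $\infty$.
The local monodromy at $t_i$ is a M\"obius transformation with multipliers $\exp(\pm2\pi\sqrt{-1}\,\theta_i)$, which are not roots of unity.
Its only finite orbits are thus its fixed points.
So no branch of $Y$ is ramified at a finite point, and $Y$ is rational.

Then $Y$ is a common fixed point of the $N+1$ local monodromies, and the product of their multipliers at this point is $1$.
This gives $\theta_\infty\pm\theta_1\pm\dots\pm\theta_N\in\bbZ$ for some signs, contrary to the hypothesis.

Finally, $R_i$ and $\theta_i$ determine $x_i$ and $y_i$, and $\mathcal M$ modulo affine changes has dimension $2N-4=2n$.
\end{proof}

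\section{Derivation of the properties of the transformations $T_i$ in \S\ref{sec:main}}\label{sec:derivation}

\subsection{The third Painlev\'e equation}\label{sub:P3}
We prove Lemma \ref{lem:P3}.
We use the following consequence of \cite{UW,Murata}; see also \cite{NP}.
\begin{quote}
If $a_1,a_2\in\bbC$ are algebraically independent over $\bbQ$, then every solution $(p,q)$ of \eqref{P3} in a differential extension field of $\bbC(t)$ has transcendence degree two over $\bbC(t)$.
\end{quote}
The algebraic closure of $\bbC(a_1,a_2)$ is isomorphic to $\bbC$.
Hence every solution of \eqref{P3} in $F$ is algebraically independent over $K_0$, and it defines a $K_0$-embedding $K\subset F$ that commutes with $\vt$.

We also use the completeness of $F$.
A map of the set $1+O(s^{-1})$ to itself that strictly lowers the degree of differences has exactly one fixed point.

\subsubsection*{\bf The two embeddings}
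With $r=pq$, the system \eqref{P3} is equivalent to
\begin{gather}
 \vt\Big(\frac{\vt q}{q}\Big)=q^2+Bq+\frac{(1-A)t}{q}-\frac{t^2}{q^2},\label{P3q}\\
 2r=\frac{\vt q}{q}+q-A-\frac tq.\label{r}
\end{gather}
Let $q_0=-t/A$ in case I and $q_0=t^{1/2}\rho$ in case II.
For $q=q_0\chi$, Equation \eqref{P3q} becomes
\begin{align*}
 \text{I:}\quad&\chi=1+\frac{\chi}{A}+\frac{\chi^2}{A^2}\left(\vt\Big(\frac{\vt\chi}{\chi}\Big)+\frac{tB\chi}{A}-\frac{t^2\chi^2}{A^2}\right),\\
 \text{II:}\quad&\chi=1+\frac{\chi}{t^{1/2}s^2(\chi+1)}\left(\vt\Big(\frac{\vt\chi}{\chi}\Big)-q^2-\frac tq+\frac{t^2}{q^2}\right).
\end{align*}
Both right-hand sides lower the degree of differences by at least two.
So \eqref{P3q} has a unique solution with $[q]=q_0$, and this solution satisfies $q=q_0(1+O(s^{-2}))$.
The two solutions define embeddings I and II.

In case I we have $t/q=-A+O(1)$, so $r=O(1)$ by \eqref{r}.
The second equation of \eqref{P3} reads $p\,(A+2(r-q)+\vt p/p)=a_2$.
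In case II, Equation \eqref{r} gives $r$ directly.
We obtain
\begin{equation}\label{leading}
\begin{aligned}
 \text{I:}\quad&[p]=a_2/A,\qquad [r]=-ta_2/A^2,\qquad [r-q]=ta_1/A^2,\\
 \text{II:}\quad&r=-A/2+O(1),\qquad r+a_1=-B/2+O(1),\qquad r+a_2=B/2+O(1).
\end{aligned}
\end{equation}
By \eqref{P3T},
\begin{equation}\label{Tq}
 T_1q=\frac{t(r-q)}{q(r-q+a_1)},\qquad T_2q=-\frac{tr}{q(r+a_2)}.
\end{equation}
Substituting \eqref{leading} gives $[T_1q]=[T_2q]=q_0$ in both cases.
For $k=(1,0)$ and $k=(0,1)$, the series ${E_k}^{-1}T_kq$ is therefore a solution of \eqref{P3q} with leading term $q_0$.
By uniqueness it equals $q$.
Since $K=K_0(q,\vt q)$, this proves (i).

\subsubsection*{\bf The derivations}
The linearization of \eqref{P3q} leads to the equation
\begin{equation}\label{omega}
 \vt\omega+\omega^2=J,\qquad J=2q^2+Bq+\frac{(A-1)t}{q}+\frac{2t^2}{q^2}.
\end{equation}
We have $[J]={\omega_0}^2$, where $\omega_0=-A$ in case I and $\omega_0=2^{1/2}t^{1/4}s$ in case II.
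For $\omega=\pm\omega_0\chi$, Equation \eqref{omega} becomes
\[
 \chi=1+\frac{J-{\omega_0}^2\mp\vt(\omega_0\chi)}{{\omega_0}^2(\chi+1)}.
\]
Since $\deg\omega_0>0$, there is for each sign a unique solution $\omega_\pm$ with $[\omega_\pm]=\pm\omega_0$.
Define $K_0$-linear derivations $\de_\pm:K\to F$ by
\[
 \de_\pm q=q,\qquad \de_\pm(\vt q/q)=\omega_\pm.
\]
They are linearly independent over $F$, so their common kernel is $K_0$.

Fix a sign and omit it.
The derivation $\de\vt-(\vt+\omega)\de$ vanishes on $K_0$ and on $q$.
By \eqref{omega} it also vanishes on $\vt q/q$.
Hence $\de\vt=(\vt+\omega)\de$.

By (i), $\de'={E_k}^{-1}\de T_k$ is again a non-zero $K_0$-linear derivation $K\to F$.
It satisfies $\de'\vt=(\vt+\omega')\de'$ with $\omega'={E_k}^{-1}\omega$.
Put $\phi=\de'q/q$.
Then $\de'(\vt q/q)=\vt\phi+\omega'\phi$, so $\phi\neq0$.
Applying $\de'$ to \eqref{P3q} shows that $\omega'+\vt\phi/\phi$ solves \eqref{omega}.
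This solution has the same leading term as $\omega$, so it equals $\omega$.
Hence $\de'=\phi\,\de$.
This proves (ii), with
\begin{equation}\label{cocycle}
 \mu_k=\frac{\de(T_kq)}{T_kq},\qquad \mu_{k+k'}=\mu_k\,E_k\mu_{k'}.
\end{equation}

\subsubsection*{\bf The multipliers}
By \eqref{cocycle} and \eqref{Taylor}, it suffices to prove (iii) and (iv) for $k=(1,0)$ and $k=(0,1)$.
Equation \eqref{r} gives $2\de r=\omega+q+t/q$.
From \eqref{Tq} we then get
\begin{equation}\label{mu}
 \mu_{(1,0)}=-1+\frac{a_1(\omega-q+t/q)}{2(r-q)(r-q+a_1)},\qquad
 \mu_{(0,1)}=-1+\frac{a_2(\omega+q+t/q)}{2r(r+a_2)}.
\end{equation}
In case II, \eqref{leading} and $AB=s^4$ give
\[
 \mu^\pm_{(1,0)}=-1\pm2a_1\omega_0s^{-4}+O(s^{-2}),\qquad
 \mu^\pm_{(0,1)}=-1\mp2a_2\omega_0s^{-4}+O(s^{-2}),
\]
which is (iv).

In case I we have $[\omega_+\pm q+t/q]=-2A$.
So \eqref{leading} and \eqref{mu} give
\[
 [\mu^+_{(1,0)}]=-\frac{A^3}{ta_1},\qquad [\mu^+_{(0,1)}]=\frac{A^3}{ta_2}.
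\]
For the other sign, put $\Delta=\de_+p\,\de_-q-\de_-p\,\de_+q\neq0$.
The maps \eqref{P3T} preserve $dp\wedge dq$, so $\mu_k^+\mu_k^-E_k\Delta=\Delta$.
Hence $[\mu_k^+][\mu_k^-]=1$, which completes the proof of (iii).
\qed

\subsection{The sixth Painlev\'e equation and the Garnier systems}\label{sub:Garnier}
Fix $a$ and write \eqref{Ric} as
\[
 \frac{dY}{dz}=P_2(Y-x_a)^2+P_1(Y-x_a)+P_0,
\]
where
\[
 P_2=\sum_i\frac{y_i}{z-t_i},\qquad
 P_1=-\sum_i\frac{\theta_i+2y_ix_{ia}}{z-t_i},\qquad
 P_0=\sum_{i\neq a}\frac{x_{ia}(\theta_i+y_ix_{ia})}{z-t_i}.
\]
As $z\to\infty$,
\begin{equation}\label{infty}
 z^2P_2\to\sum_it_iy_i,\qquad zP_1\to1-\theta_\infty,\qquad zP_0\to\sum_iR_i(x_a).
\end{equation}

\subsubsection*{\bf The Garnier variables}
The substitution $Y-x_a=-\varphi'/(P_2\varphi)$ gives
\[
 \varphi''-(P_1+P_2'/P_2)\varphi'+P_2P_0\varphi=0.
\]
This Fuchsian equation has exponent differences $\theta_1,\dots,\theta_N,\theta_\infty$ at $t_1,\dots,t_N,\infty$.
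It also has $n$ apparent singularities, at the zeros $z_1,\dots,z_n$ of $P_2$.
Its monodromy preserving deformation is \Gar{n}.
The rational functions of the dependent variables of \Gar{n} are the symmetric rational functions of the pairs $(z_j,P_1(z_j))$; see \cite[Chapter 3]{IKSY} and \cite{KO}.

These pairs are unchanged by affine changes of $Y$.
Conversely, the $z_j$ determine $P_2$ up to a constant factor.
The values $P_1(z_j)$ and $\theta_\infty$ determine $P_1$ up to adding a constant multiple of $P_2$.
The exponents $\theta_i$ then determine the remaining coefficient of the Riccati equation.
The two ambiguities are exactly the affine changes of $Y$.
So, for all values of the parameters, the invariants are the rational functions of the Garnier variables.

\subsubsection*{\bf Proof of Lemma \ref{lem:Garnier} (i)}
We denote the action of $T_a$ by a bar.
Under \eqref{TY}, the function $X=\overline Y-w$ satisfies $X'=\overline P_2X^2+\overline P_1X+\overline P_0$, where
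\begin{equation}\label{Pbar}
 \overline P_2:=-\frac{P_0}{z-t_a},\qquad \overline P_1:=\frac1{z-t_a}-P_1,\qquad \overline P_0:=-(z-t_a)P_2.
\end{equation}
These three functions vanish at infinity and have at most simple poles, located at the $t_i$.
Moreover $\overline P_2=O(z^{-2})$ and $z\overline P_1\to\theta_\infty$.
For $i\neq a$, the residue of the right-hand side at $t_i$ is
\[
 -\frac{x_{ia}(\theta_i+y_ix_{ia})}{t_{ia}}X^2+(\theta_i+2y_ix_{ia})X-t_{ia}y_i
 =\overline y_i\Big(X-\frac{t_{ia}}{x_{ia}}\Big)^2-\theta_i\Big(X-\frac{t_{ia}}{x_{ia}}\Big).
\]
At $t_a$ it is
\[
 \overline y_aX^2+(\theta_a+1)X
 =\overline y_a\Big(X+\frac{\theta_a+1}{\overline y_a}\Big)^2-(\theta_a+1)\Big(X+\frac{\theta_a+1}{\overline y_a}\Big).
\]
So the new equation is \eqref{Ric} for the data \eqref{GT}.

The map $T_a$ is defined where $x_{ia}\neq0$ for $i\ne a$ and $\overline y_a\neq0$.
It has a rational inverse, defined where $y_a\neq0$ and $y_ax_{ia}\neq\theta_a$ for $i\neq a$.
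The variety $\mathcal M$ is irreducible and has rational coordinates $x_a$, $x_{ia}$, $y_ix_{ia}$ $(i\neq a)$.
The only relation among them fixes the sum of the $n+1\geq2$ products $y_ix_{ia}$.
Hence all the above conditions hold generically, and $T_a$ is birational for all parameter values.
The same coordinates show that neither of the two sums in the definition of $g$ vanishes identically.

For $j\neq a$, Equations \eqref{GT} and \eqref{TY} give
\[
 T_aT_jw=w+\frac{t_{ja}}{x_{ja}},\qquad
 T_aT_jY=\frac{x_j(z-t_j)(Y-x_a)-x_a(z-t_a)(Y-x_j)}{(z-t_j)(Y-x_a)-(z-t_a)(Y-x_j)}.
\]
Both expressions are symmetric in $a$ and $j$.
So $T_aT_j$ and $T_jT_a$ produce the same $w$, the same parameters and the same Riccati equation.
Hence they coincide.

Replace $(x_i,y_i,w)$ by $(\sigma x_i+\nu,y_i/\sigma,w')$.
Then $(\overline x_i,\overline y_i)$ is replaced by $(w'+(\overline x_i-w)/\sigma,\ \sigma\overline y_i)$, which is again an affine change.
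So $T_a$ maps invariants to invariants.

The substitution \eqref{TY} is a M\"obius transformation with coefficients rational in $z$, that is, a Schlesinger transformation \cite{JM}.
It preserves the monodromy.
For generic parameters it therefore commutes with the flows of \Gar{n}.
This commutation is an identity of rational functions, so it holds for all parameters.

\subsubsection*{\bf Proof of Lemma \ref{lem:Garnier} (ii)}
By \eqref{H}, the discriminant $Q={P_1}^2-4P_2P_0$ has residue $4H_j$ at $t_j$.
It is unchanged by translations of $Y$.
From \eqref{Pbar},
\[
 \overline Q-Q=-\frac{2P_1}{z-t_a}+\frac1{(z-t_a)^2}.
\]
The residue at $t_j$, $j\neq a$, gives the first formula.

Near $t_a$, write $P_1=-\theta_a/(z-t_a)+\kappa+O(z-t_a)$.
The residue at $t_a$ gives $\overline H_a=H_a-\kappa/2$.
Since $P_0(t_a)=-\overline y_a$, the residue of $Q$ at $t_a$ gives $H_a=-\theta_a\kappa/2+y_a\overline y_a$.
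Therefore
\[
 \frac{\overline H_a}{\theta_a+1}-\frac{H_a}{\theta_a}=-\frac{y_a\overline y_a}{\theta_a(\theta_a+1)},
\]
which is the second formula.

\subsubsection*{\bf Proof of Lemma \ref{lem:Garnier} (iii)}
Put $e=\sum_it_iy_i$ and $R=\sum_iR_i$, so that $g=\theta_\infty/R(x_1)+(\theta_\infty-1)e$.
The polynomial $R(Y)$ has degree at most one, with slope $1-\theta_\infty$.
By \eqref{infty} and \eqref{Pbar},
\[
 \overline e=-R(x_a),\qquad \overline R(w)=-e.
\]
If $\theta_\infty=1$, then $R$ is constant, $g=1/R$ and $\overline g=-\overline e=R$.
If $\theta_\infty=0$, then $\overline R$ is constant, $g=-e$ and $\overline g=1/\overline R=-1/e$.
In both cases $\overline g=1/g$.
\qed

\section{Concluding remarks}\label{sec:conclusion}
Of the six pairs left open in \cite{N}, two admit no solution and four are realized by Theorem \ref{thm:Garnier}.
All five solutions in that theorem come from the single Riccati equation \eqref{Ric}.
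The {\PDE}s involve only the positions $t_i$ of its poles, which the $T_a$ fix, whereas the evolution \eqref{GT} also involves the exponents, which they shift.
This is why the former are autonomous and the latter is not.

The obstruction \eqref{obstruction} for \PIII\ is that the coefficient $c$ of the linearized lsG equation has two distinct zeros.
The corresponding coefficients for the dKdV and dVolterra equations are $u^{-2}$ and $u/(1+u)$.
Each vanishes at a single point, in agreement with the \PIII\ solutions of \cite{N}.

Two limitations should be noted.
First, our dKdV solution requires $\theta_\infty\in\{0,1\}$.
For arbitrary $\theta_\infty$, the function $x_{21}/{t_{21}}^{1/2}$ still solves the dKdV equation by \eqref{U}, but it is not an invariant.
We have not decided whether a solution via \Gar{n} exists when all parameters are free.
Second, Theorem \ref{thm:P3} concerns rational functions of $p,q$ and independent transformations $S,T$.
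It does not address periodic reductions, or solutions that involve the $\tau$ function or the linear problem of \PIII.
It would be natural to apply the same method to the fourth and fifth Painlev\'e equations.

\end{document}
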